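# A short proof of the Bernicot–Frey theorem on pseudodifferential operators associated with a semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Frey proved that symbols of class $S^0_{1,\delta}$, $\delta<1$, define $L^p$-bounded operators $\sigma(x,L)$ when $L$ satisfies generalized Gaussian estimates on a doubling space. We give a short proof in the same generality. We expand $\sigma(x,L)$ in Chebyshev polynomials of the heat operators and commute each coefficient past one difference of heat operators. This treats all exponents and all frequencies together.

## 1. The theorem

### Setting

We use the setting of [BF]. Let $(X,d,\mu)$ be a metric measure space whose balls have finite positive measure and satisfy $\mu(B(x,\lambda r))\lesssim\lambda^n\mu(B(x,r))$ for $\lambda\ge1$. Then a ball of radius $\lambda r$ contains $O(\lambda^n)$ points of any $r$-separated set, and $X$ is separable. Write $\langle g\rangle_B$ for the mean of $g$ over $B$, and $\operatorname{Lip}g$ for its Lipschitz constant.

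Let $L$ and $\Delta$ be non-negative self-adjoint operators on $L^2(X)$. Throughout, we assume that there are $m>1$, $p_0\in[1,2)$ and $c>0$ such that, for all $t>0$ and all balls $B_1,B_2$ of radius $r=t^{1/m}$,
$$
\|1_{B_2}e^{-tL}1_{B_1}\|_{p_0\to p_0'}\lesssim \mu(B_1)^{\frac1{p_0'}-\frac1{p_0}}\exp\Big(-c\big(d(B_1,B_2)/r\big)^{\frac m{m-1}}\Big).\tag{G}
$$
The two possible hypotheses on $\Delta$ are a Sobolev and a Poincaré inequality. Each is required for some $\kappa>0$, some integer $M$, and all balls $B$, with $r$ the radius of $B$:
$$
\|a\|_{L^\infty(B)}\lesssim\sum_{l\ge0}2^{-l\kappa}\big\langle|(1+r^2\Delta)^Ma|\big\rangle_{2^lB},\tag{S}
$$
$$
\|a-\langle a\rangle_B\|_{L^\infty(2B)}\lesssim r\sum_{l\ge0}2^{-l\kappa}\big\langle|\Delta(1+r^2\Delta)^Ma|^2\big\rangle_{2^lB}^{1/4}\,\big\langle|(1+r^2\Delta)^Ma|^2\big\rangle_{2^lB}^{1/4}.\tag{P}
$$

A function $\sigma$ on $X\times(0,\infty)$ belongs to $S^0_{1,\delta}$ if, for all integers $\alpha,\beta\ge0$, the function $\partial_\xi^\beta\Delta_x^\alpha\sigma$ is continuous and
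$$
|\partial_\xi^\beta\Delta_x^\alpha\sigma(x,\xi)|\le C_{\alpha,\beta}(1+\xi)^{-\beta+2\delta\alpha/m}.\tag{1}
$$
Each $\sigma(x,\cdot)$ then extends smoothly to $\xi=0$. As in [BF], the inequalities (S) and (P) are understood to apply to symbols even when these are not square integrable in $x$. We need them only for finite linear combinations of the functions $\sigma(\cdot,\xi)$, $\xi>0$.

For $f$ in the domain $\mathcal D(L)$, the operator is defined by
$$
\sigma(x,L)f(x)=\big(\sigma(y,L)f\big)(x)\big|_{y=x}.
$$
Precisely, this is $U(x,x)$, where $U(y,\cdot)$ represents $\sigma(y,L)f$ for each $y$, and $U(\cdot,x)$ is continuous for almost every $x$. Since $X$ is separable, $U(\cdot,x)$ is unique for almost every $x$. The elementary-symbol formula of [BF] produces such a representative, and so does the expansion in Section 3.

**Theorem** (Bernicot–Frey). *Assume* (G), *let $\sigma\in S^0_{1,\delta}$, and suppose that either*

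- *$0\le\delta<1$ and* (P) *holds, or*
- *$\delta=0$ and* (S) *holds.*

*Then, for every $p\in(p_0,p_0')$, the operator $\sigma(x,L)$ extends uniquely from $\mathcal D(L)\cap L^p$ to a bounded operator on $L^p$. Moreover, for every $\nu>0$ and all Borel sets $E,F$,*
$$
\|1_F\,\sigma(x,L)\,1_E\|_{p\to p}\le C_\nu(1+d(E,F))^{-\nu}.\tag{2}
$$

This contains the main theorem of [BF], Theorem 0.1, together with the off-diagonal estimates in their Theorems 4.1 and 5.3. They assume (S) in the first case too, but we will not need it there. Their separate $T(1)$ criterion for $S^0_{1,1}$ is not considered here.

### Previous work and what is new

For symbols independent of $x$, the $L^p$ bound is the spectral multiplier theorem of Blunck [B], later sharpened by Kunstmann and Uhl [KU]. The class $S^0_{1,0}$ on fractals was studied in [IRS]. Georgiadis and Nielsen [GN] obtained Besov and Triebel–Lizorkin estimates in a setting with pointwise heat kernel bounds. The only proof I know of the full theorem is that of [BF].

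That proof starts from the multiplier theorem and a decomposition into elementary symbols. It then has five stages:

1. off-diagonal and almost-orthogonality estimates for general multipliers and symbols, based on a further lemma of [KU];
2. the theorem for $S^0_{1,0}$, which is also needed for the low frequencies when $\delta>0$;
3. an $L^2$ theorem for $\delta>0$, using chains of balls along geodesics;
4. an imported Calderón–Zygmund extrapolation theorem, to reach $p<2$;
5. a comparison of $\sigma(x,L)^*$ with $\bar\sigma(x,L)$, to reach $p>2$.

The proof below starts from the same multiplier theorem. What is new is a decomposition in which the coefficients only have to be commuted with $e^{-tL}$ itself, for which (G) is the hypothesis. Both cases of the $L^p$ bound then follow from one estimate, Proposition 3. They require no off-diagonal estimates beyond (G), no extrapolation from $L^2$, no study of the adjoint, and no geodesics. The decay (2) is deduced afterwards in one paragraph.

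Several ideas are borrowed. Separation of variables and freezing of coefficients go back to Coifman and Meyer [CM]. The summable gain from commuting a coefficient is also the mechanism of [BF, Section 5]. Exponential weights are Davies's method [D], and recovering a commutator from them by Cauchy's formula comes from [CRW]. Writing multipliers as functions of $e^{-tL}$ is standard; see for instance [COSY], which also uses Lipschitz commutators. Chebyshev polynomials of a self-adjoint contraction were used by Carne [C].

### The quoted result

Apart from textbook facts, we use only the following theorem on $x$-independent multipliers. It is the one quoted in [BF, Lemma 3.1]. Fix an integer $N>n$.

**Multiplier theorem** ([KU, Theorem 5.4(b)]; see also [B]). *Assume* (G) *and let $p\in(p_0,p_0')$. For $\Phi\in C^N[0,\infty)$,*
$$
\|\Phi(L)\|_{p\to p}\lesssim\max_{0\le\beta\le N}\ \sup_{\xi>0}\ \xi^\beta|\Phi^{(\beta)}(\xi)|.\tag{3}
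$$

The theorem is stated in [KU] for $m\ge2$. If $1<m<2$, apply it with the metric $d^{m/2}$. Since $m/(m-1)>m$, condition (G) implies the corresponding condition of order $2$ for that metric.

From now on $p\in(p_0,p_0')$ is fixed, and $\|\cdot\|$ is the operator norm on $L^p$.

## 2. The main estimate

**Lemma 1.** *Let $t>0$, and let $\rho,a$ be bounded complex Lipschitz functions with $\operatorname{Lip}\rho\le t^{-1/m}$. Then, with $C$ independent of $t,\rho,a$,*
$$
\|e^{\rho}e^{-tL}e^{-\rho}\|\le C,\qquad \|[a,e^{-tL}]\|\le C\,t^{1/m}\operatorname{Lip}a.
$$

*Proof.* Put $r=t^{1/m}$. Take a maximal $r$-separated set $\{x_i\}$ and a Borel partition of $X$ into sets $E_i\subset B_i=B(x_i,r)$. Let $D_{il}=d(x_i,x_l)/r$. By Hölder's inequality and (G),
$$
\|1_{E_i}e^\rho e^{-tL}e^{-\rho}1_{E_l}\|\lesssim e^{D_{il}}\Big(\frac{\mu(B_i)}{\mu(B_l)}\Big)^{\frac1p-\frac1{p_0'}}e^{-c(D_{il}-2)_+^{m/(m-1)}}\lesssim e^{-D_{il}}.
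$$
The last step uses $\mu(B_i)/\mu(B_l)\lesssim(1+D_{il})^n$ and $m/(m-1)>1$. By doubling, the matrix $(e^{-D_{il}})$ has bounded row and column sums. Schur's test gives the first estimate.

The entire function $z\mapsto e^{z\rho}e^{-tL}e^{-z\rho}$ therefore has norm at most $C$ on the unit disc. By Cauchy's estimate, so does its derivative at $0$, which is $[\rho,e^{-tL}]$. Taking $\rho$ to be a multiple of $a$ gives the second estimate. ∎

Let $T_k$ be the Chebyshev polynomials, defined by $T_k(\cos\theta)=\cos k\theta$. On $[-1,1]$ we have $|T_k|\le1$, and so $|T_k^{(\beta)}|\le(1+k)^{2\beta}$ by Markov's inequality for polynomials. For $j,k\ge0$ put
$$
P_j=e^{-2^{-j}L},\qquad Q_0=P_0,\qquad Q_j=P_j-P_{j-1}\ \ (j\ge1),\qquad R_{jk}=Q_j^2\,T_k(P_j).
$$
Note that $Q_j=P_j-P_j^2$ for $j\ge1$.

**Lemma 2.** *For $q\in(p_0,p_0')$ and $k\ge0$,*
$$
\Big\|\Big(\sum_j|Q_jT_k(P_j)f|^2\Big)^{1/2}\Big\|_q\lesssim(1+k)^{2N}\|f\|_q.
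$$

*Proof.* For $j\ge1$ we have $Q_jT_k(P_j)=H(2^{-j}L)$, where $H(s)=e^{-s}(1-e^{-s})T_k(e^{-s})$. This function satisfies
$$
|H(s)|\le se^{-s},\qquad |H^{(\beta)}(s)|\lesssim(1+k)^{2\beta}e^{-s}.
$$
Hence $s^\beta|H^{(\beta)}(s)|\lesssim(1+k)^{2N}\min(s,1/s)$ for $0\le\beta\le N$. Summing over $s=2^{-j}\xi$, we see that the right side of (3) is $O((1+k)^{2N})$ for every finite sum $\sum_j\pm H(2^{-j}\xi)$. The same holds for the $j=0$ term $e^{-\xi}T_k(e^{-\xi})$. Apply (3), average over the signs, and use Khintchine's inequality. ∎

**Proposition 3.** *For any finite sequence $(a_j)$ of bounded Lipschitz functions,*
$$
\Big\|\sum_ja_jR_{jk}\Big\|\lesssim(1+k)^{2N}\Big(\sup_j\|a_j\|_\infty+\sum_j2^{-j/m}\operatorname{Lip}a_j\Big).
$$

*Proof.* Let $f\in L^2\cap L^p$ and $h_j=Q_jT_k(P_j)f$. By Lemma 2, the function $h=(\sum_j|h_j|^2)^{1/2}$ satisfies $\|h\|_p\lesssim(1+k)^{2N}\|f\|_p$. Write
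$$
\sum_ja_jR_{jk}f=\sum_jQ_j(a_jh_j)+\sum_j[a_j,Q_j]h_j.
$$
By Lemma 1, the second sum has $L^p$ norm $\lesssim\|h\|_p\sum_j2^{-j/m}\operatorname{Lip}a_j$. Pair the first sum with $g\in L^2\cap L^{p'}$. Since $Q_j$ is self-adjoint,
$$
\Big|\sum_j\int a_jh_j\,\overline{Q_jg}\,d\mu\Big|\le\sup_j\|a_j\|_\infty\,\|h\|_p\,\Big\|\Big(\sum_j|Q_jg|^2\Big)^{1/2}\Big\|_{p'}.
$$
The last factor is $\lesssim\|g\|_{p'}$, by Lemma 2 with $k=0$. ∎

## 3. Expanding the symbol

**Lemma 4.** *Let $\sigma\in S^0_{1,\delta}$. There are continuous functions $a_{jk}$ on $X$ such that, for all integers $\alpha,K\ge0$,*
$$
\|\Delta^\alpha a_{jk}\|_\infty\le C_{\alpha,K}\,2^{2j\delta\alpha/m}(1+k)^{-K},\tag{4}
$$
*and, for $f\in\mathcal D(L)$,*
$$
\sigma(x,L)f=\sum_{j,k\ge0}a_{jk}R_{jk}f,\tag{5}
$$
*with absolute convergence in $L^2$. Whichever of* (S), (P) *is assumed holds for finite linear combinations of the $a_{jk}$.*

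*Proof.* Choose a smooth function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi_0=\eta$ and $\varphi_j(\xi)=\eta(2^{-j}\xi)-\eta(2^{1-j}\xi)$ for $j\ge1$, so that $\sum_j\varphi_j=1$.

Write $Q_j=q_j(L)$. In the variable $u=e^{-2^{-j}\xi}$ we have $q_0=u$ and $q_j=u-u^2$ for $j\ge1$. Define $w_j(u)=\varphi_j(\xi)/q_j(\xi)^2$ where $\varphi_j(\xi)\ne0$, and $w_j=0$ elsewhere on $[-1,1]$. These functions are smooth: $w_0$ is supported in $[e^{-2},1]$, and $w_1=w_2=\cdots$ is supported in $[e^{-2},e^{-1/2}]$. Set
$$
G_j(x,u)=w_j(u)\,\sigma(x,-2^j\log u),
$$
taken to be $0$ for $u\le0$. On the support of $w_j$ we have $1+\xi\simeq2^j$. So (1) and the chain rule give
$$
|\partial_u^\beta\Delta_x^\alpha G_j|\lesssim_{\alpha,\beta}2^{2j\delta\alpha/m}.
$$

Expand the smooth, even, periodic function $\theta\mapsto G_j(x,\cos\theta)$ in a cosine series. Its coefficients are
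$$
a_{jk}(x)=\frac{c_k}\pi\int_0^\pi G_j(x,\cos\theta)\cos k\theta\,d\theta,\qquad c_0=1,\quad c_k=2\ \ (k\ge1),
$$
and $\Delta^\alpha$ acts on them under the integral sign. Integrating by parts $K$ times over a full period gives (4).

The Riemann sums of this integral are finite linear combinations of the functions $\sigma(\cdot,\xi)$. They converge pointwise and boundedly, as do their images under $\Delta^\alpha$. Thus (S) and (P) pass to the limit by dominated convergence.

In the variable $\xi$, the cosine series reads
$$
\varphi_j(\xi)\sigma(y,\xi)=\sum_ka_{jk}(y)\,q_j(\xi)^2\,T_k(e^{-2^{-j}\xi}),\tag{6}
$$
with uniform convergence. Since $0\le q_j(\xi)\le\min(1,2^{-j}(1+\xi))$, we have $\|R_{jk}f\|_2\le2^{-j}\|(1+L)f\|_2$. Hence $\sum_{j,k}\|a_{jk}\|_\infty\|R_{jk}f\|_2<\infty$.

It follows that, for almost every $x$, the series $U(y,x)=\sum_{j,k}a_{jk}(y)R_{jk}f(x)$ converges uniformly in $y$, and so is continuous in $y$. For fixed $y$ it represents $\sigma(y,L)f$, by (6) and the spectral theorem. Setting $y=x$ gives (5). ∎

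## 4. Proof of the $L^p$ bound

We show that, uniformly in $J$,
$$
\Big\|\sum_{j\le J}a_{jk}R_{jk}\Big\|\lesssim(1+k)^{-2}.\tag{7}
$$
Fix $k$ and $J$, write $a_j=a_{jk}$, and put $A=(1+k)^{-2N-2}$. We use (4) with $K=2N+2$. For continuous functions, the essential suprema in (S) and (P) are suprema.

**Case 1: $\delta<1$ and (P) holds.** Put $\lambda=2^{j\delta/m}$, so that $\|\Delta^\alpha a_j\|_\infty\lesssim A\lambda^{2\alpha}$. Let $r=d(x,y)>0$. If $r\lambda\le1$, then (P) on the ball $B(x,r)$ gives
$$
|a_j(x)-a_j(y)|\lesssim r\,(A\lambda^2)^{1/2}A^{1/2}=A\lambda r.
$$
If $r\lambda>1$, the same bound follows from $\|a_j\|_\infty\lesssim A$. Thus $\operatorname{Lip}a_j\lesssim A2^{j\delta/m}$. Since $\sum_j2^{-j(1-\delta)/m}<\infty$, Proposition 3 gives (7).

**Case 2: $\delta=0$ and (S) holds.** We replace the $a_j$ by Lipschitz functions. By (4), the functions $b_j=(1+\Delta)^Ma_j$ satisfy $\|b_j\|_\infty\lesssim A$. Let $f\in L^2\cap L^p$ and $g_j=R_{jk}f$.

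Cover $X$ by the balls $B_i=B(x_i,1)$, where $\{x_i\}$ is a maximal $1$-separated set. Each $2B_i$ meets boundedly many others. A greedy colouring therefore splits the indices into boundedly many classes, within each of which the balls $2B_i$ are disjoint. Fix one class $I$.

For $B=B_i$, the right side of (S) is a constant times $\int|(1+\Delta)^Ma|\,d\omega_i$, where $\omega_i$ is a probability measure. Fix $x\in B_i$ and apply (S) to $a=\sum_jg_j(x)a_j$. By Jensen's inequality,
$$
\Big|\sum_ja_j(x)g_j(x)\Big|^p\lesssim\int\Big|\sum_jb_j(y)g_j(x)\Big|^p\,d\omega_i(y).
$$
Integrate over $x\in B_i$ and exchange the integrals. A function of $y$ is somewhere at least its mean, so there is $y_i\in X$ with
$$
\int_{B_i}\Big|\sum_ja_jg_j\Big|^pd\mu\lesssim\int_{B_i}\Big|\sum_jb_j(y_i)g_j\Big|^pd\mu.\tag{8}
$$
Define
$$
\tilde a_j(x)=\sum_{i\in I}b_j(y_i)\min\{1,(2-d(x,x_i))_+\}.
$$
Since the balls $2B_i$, $i\in I$, are disjoint, $\tilde a_j=b_j(y_i)$ on $B_i$, and $\|\tilde a_j\|_\infty+\operatorname{Lip}\tilde a_j\lesssim A$. Sum (8) over $i\in I$ and apply Proposition 3:
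$$
\Big\|\sum_ja_jR_{jk}f\Big\|_{L^p(\bigcup_{i\in I}B_i)}\lesssim\Big\|\sum_j\tilde a_jR_{jk}f\Big\|_p\lesssim(1+k)^{-2}\|f\|_p.
$$
Adding over the classes gives (7).

**Conclusion.** By (7), the operators $S_J=\sum_{j,k\le J}a_{jk}R_{jk}$ are uniformly bounded on $L^p$. A sequence that is bounded in $L^p$ and converges in $L^2$ converges weakly in $L^p$ to the same limit. So (5) gives $\|\sigma(x,L)f\|_p\lesssim\|f\|_p$ for $f\in\mathcal D(L)\cap L^p$.

This subspace is weakly dense, hence dense, in $L^p$. Indeed, for $f\in L^2\cap L^p$ it contains $e^{-tL}f$, which tends weakly to $f$ as $t\to0$ by Lemma 1 and the same observation. Thus $\sigma(x,L)$ has a unique bounded extension to $L^p$, and $S_J$ converges to it in the weak operator topology. ∎

## 5. Proof of the off-diagonal estimate

By Section 4, it suffices to prove (2) when $D=d(E,F)\ge1$. The operator $R_{jk}$ is a polynomial in $P_j$ of degree at most $k+4$, with all zeros in $[-1,1]$ and leading coefficient in $[1,2^k]$. Apply Lemma 1 to each linear factor, with $\rho=2^{j/m}\min\{d(\cdot,E),D\}$. For a constant $b$, this gives
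$$
\|e^\rho R_{jk}e^{-\rho}\|\le2^k(C+1)^{k+4}\le e^{b(1+k)}.
$$
Now $\rho=0$ on $E$, and $\rho=s:=2^{j/m}D$ on $F$. Also $\|R_{jk}\|\lesssim(1+k)^{2N}$ by Proposition 3. Therefore
$$
\|1_FR_{jk}1_E\|\lesssim\min\{e^{b(1+k)-s},\,(1+k)^{2N}\}\lesssim_\nu(1+k)^{2N+\nu}s^{-\nu},
$$
where we use the first bound if $s\ge2b(1+k)$ and the second otherwise. By (4) with $K\ge2N+\nu+2$,
$$
\|1_FS_J1_E\|\lesssim_\nu D^{-\nu}\sum_{j,k}2^{-j\nu/m}(1+k)^{-2}\lesssim_\nu D^{-\nu}.
$$
Letting $J\to\infty$ proves (2). ∎
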